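\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\Ac}{\mathcal A}
\newcommand{\HS}{\mathfrak S_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

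\title[A Floquet--Lyapunov theorem for Dirac operators]
{A Floquet--Lyapunov Theorem for General Dirac Operators with
Time-Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac equation on an interval with a complex matrix potential
that is square-summable in space and periodic and analytic in time. The
potential need not be small or Hermitian. For almost every period, we find a
periodic change of variables that makes the equation autonomous. The new
operator is an orthogonal direct sum of one finite matrix and matrices of
order at most two. Consequently, the Floquet solutions form a Riesz basis with
parentheses and determine the growth of all solutions. The result also applies
to damped strings and to Schr\"odinger equations with complex potentials.
\end{abstract}
\maketitle

\section{Introduction}

Dirac systems describe two waves that travel in opposite directions and are
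coupled, amplified or absorbed by a medium. When the medium is modulated
periodically in time, one would like to have an analog of the
Floquet--Lyapunov theorem, which turns a periodic system of ordinary
differential equations into an autonomous one. There are two obstacles. The
unperturbed multipliers are typically dense on one or two circles, which
produces small divisors. In addition, the monodromy operator is not normal, so
its resolvent is not controlled by the distance to its spectrum.

Our main result, Theorem \ref{main}, states that the Floquet--Lyapunov theorem
nevertheless holds for almost every period, whatever the size of the
potential. It is derived from Theorem \ref{abstr}, an abstract result on
periodic Hilbert--Schmidt perturbations. Theorem \ref{floq} gives the basis
property of the Floquet solutions, the asymptotics of the multipliers and the
growth bound. Corollaries \ref{string} and \ref{schr} treat the string and the
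Schr\"odinger equation. Example \ref{exam} shows that a residual set of
periods may have to be excluded.

Let $\HH=L^2([0,\pi],\CC^2)$. We consider the equation
\begin{equation}\label{eq}
\dot y=iL(\omega t)y,\qquad
L(\theta)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac{d}{dx}
-P(\theta,x)-R(\theta),\qquad
P=\begin{pmatrix}p_1&p_2\\p_3&p_4\end{pmatrix},
\end{equation}
with frequency $\omega>0$ and period $T=2\pi/\omega$. Each $p_j$ is a
$2\pi$-periodic real analytic function of $\theta$ with values in the complex
space $L^2[0,\pi]$. The term $R$ is a $2\pi$-periodic real analytic function
with values in the Hilbert--Schmidt class. It is included for the sake of the
string, and the case of primary interest is $R=0$. The domain $\DD$ of
$L(\theta)$ consists of the functions in $W_2^1([0,\pi],\CC^2)$ that satisfy
one of the following boundary conditions:
\begin{enumerate}
\item[(a)] $bc=per$: $y(0)=y(\pi)$;
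\item[(b)] $bc=ap$: $y(0)=-y(\pi)$;
\item[(c)] $bc=dir$: $y_1(0)=y_2(0)$ and $y_1(\pi)=y_2(\pi)$.
\end{enumerate}

The autonomous problem is well understood. Riesz bases of root subspaces were
obtained by Djakov and Mityagin \cite{DM} for square-summable potentials, and
by Savchuk and Shkalikov \cite{SS} and Lunyov and Malamud \cite{LM} for
summable ones. Singular potentials are studied in \cite{MS}.

The method of similar operators was applied to Dirac operators in \cite{BDS}.
Our starting point is the paper \cite{BKU} of Baskakov, Krishtal and Uskova.
For a time-independent square-summable potential and the three boundary
conditions above, they showed that $L$ is similar to a direct sum of one
finite block and blocks of order at most two, and used this to describe
$e^{itL}$. We obtain the same normal form for time-periodic potentials, with
the same regularity in $x$.

For periodic partial differential equations, completeness of Floquet solutions
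and reducibility are basic problems, and both can fail; see \cite{Ku}. A
Floquet theory for real scalar parabolic equations on an interval is given in
\cite{CLM}.

For Schr\"odinger and wave equations, reducibility has been proved by KAM
methods; see, for example, \cite{Be,Co,DLSV,EK,LSX}. These papers concern
small self-adjoint or Hamiltonian perturbations, and some of them allow
quasi-periodic time dependence. Results for large self-adjoint perturbations
include the absence of absolutely continuous spectrum \cite{Ho}, slow growth
of Sobolev norms \cite{BGMR}, and a description of the monodromy operator up
to a compact term \cite{Tr}. We know of no earlier Floquet--Lyapunov theorem
for hyperbolic equations with general large non-self-adjoint coefficients.

The proof follows the scheme of the method of similar operators, with a new
transform $\Gamma$. Instead of inverting the free operator, it inverts the
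\emph{perturbed} operator on short intervals of Fourier harmonics in time. On
an interval of length $\ell$, analyticity gains a factor $e^{-c\ell}$, whereas
Cramer's rule for a general non-normal matrix loses at least a factor
$e^{C\ell}$. The key step, Lemma \ref{key}, reduces the loss to $e^{o(\ell)}$
for most frequencies. Local inverses, and the use of Cartan's estimate to
control them, come from the work of Craig and Wayne \cite{CW}, Bourgain and
Goldstein \cite{BG}, and Bourgain \cite{Bo}.

Section \ref{s2} contains the notation and the main theorem. The abstract
theorem is stated in Section \ref{s3}, and Section \ref{s4} reduces
\eqref{eq} to it. The transforms $J$ and $\Gamma$ are built in Section
\ref{s5}, the exceptional frequencies are estimated in Section \ref{s6}, and
the proof is finished in Section \ref{s7}. Section \ref{s8} collects the
consequences.

\section{Notation and Preliminaries}\label{s2}

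We write $\la\xi\ra=1+|\xi|$ and $e_k(\theta)=e^{ik\theta}$. The algebra of
bounded operators in $\HH$ is $\End\HH$, and $\HS$ is the Hilbert--Schmidt
class. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and
$\|\cdot\|_2$. For a Banach space $\XX$ and $s\ge0$, let $\Ac_s(\XX)$ be the
space of functions $f=\sum_{k\in\ZZ}f_ke_k$ with
\[
|f|_s=\sum_{k\in\ZZ}e^{s|k|}\|f_k\|_\XX<\infty .
\]
This norm is submultiplicative. The analyticity of $P$ and $R$ means that
$p_j\in\Ac_{6\rho}(L^2)$ and $R\in\Ac_{6\rho}(\HS)$ for some $\rho>0$.

To treat the three boundary conditions together, we extend all functions of
$x$ to $2\pi$-periodic ones. For $bc=per$ or $ap$, we extend $y$ by
$y(x+\pi)=y(x)$ or $y(x+\pi)=-y(x)$, respectively, and $P$ by
$P(x+\pi)=P(x)$. For $bc=dir$, we require
\[
y_1(-x)=y_2(x),\qquad p_1(-x)=p_4(x),\qquad p_2(-x)=p_3(x),\qquad x\in\RR .
\]
Then $\DD$ consists of those $y\in\HH$ whose extension is locally in $W_2^1$.
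The free operator $A_0=i\diag(1,-1)\frac d{dx}$ on $\DD$ is self-adjoint, and
\[
(e^{isA_0}y)(x)=(y_1(x-s),\,y_2(x+s)).
\]
Its spectrum is $2\ZZ$, $2\ZZ+1$ or $\ZZ$ for $bc=per$, $ap$ or $dir$.

Let $a_1$ and $a_4$ be the averages of the extended functions $p_1$ and $p_4$
over $(\theta,x)\in[0,2\pi]^2$. For $bc=dir$ they are equal. We put
\begin{equation}\label{A}
A=A_0-\mathbf a,\qquad \mathbf a=\diag(a_1,a_4).
\end{equation}
This operator is normal, and its eigenvalues have multiplicity at most two.
They are simple if $bc=dir$ or $a_1-a_4\notin2\ZZ$.

For any normal operator $A$ with compact resolvent, $P_\mu$ denotes the
orthogonal projection onto the eigenspace $\HH_\mu$ of $\mu\in\sigma(A)$.

\begin{defn}
An operator $V\in\End\HH$ is \emph{block diagonal} if there is a finite set
$\sigma_0\subset\sigma(A)$ such that $V$ commutes with $P_\mu$ for all
$\mu\notin\sigma_0$. In this case
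\begin{equation}\label{sum}
A-V=(A-V)_{(0)}\oplus\bigoplus_{\mu\notin\sigma_0}(\mu-V_\mu),
\end{equation}
where the first summand acts in the finite-dimensional space
$\HH_{(0)}=\bigoplus_{\mu\in\sigma_0}\HH_\mu$ and $V_\mu\in\End\HH_\mu$.
\end{defn}

A \emph{classical solution} of \eqref{eq} is a solution in
$C^1(\RR,\HH)\cap C(\RR,\DD)$. The equation is \emph{well posed} if there is a
strongly continuous family of invertible operators $\UU(t,s)\in\End\HH$ such
that, for each $y_0\in\DD$, the function $\UU(\cdot,s)y_0$ is the unique
classical solution with $y(s)=y_0$. The eigenvalues of the \emph{monodromy
operator} $\UU(T,0)$ are the \emph{multipliers}. The solutions that start at
its root vectors are the \emph{Floquet solutions}.

\begin{defn}
A well-posed $T$-periodic equation is \emph{kinematically similar} to
$\dot z=i(A-V)z$ if there is a norm continuous $T$-periodic family of
invertible operators $Z(t)\in\End\HH$ such that
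\begin{equation}\label{kin}
\UU(t,s)=Z(t)e^{i(t-s)(A-V)}Z(s)^{-1},\qquad t,s\in\RR .
\end{equation}
We call $Z$ the \emph{similarity transform}.
\end{defn}

\begin{thm}\label{main}
Let $L$ be as in \eqref{eq}, with $bc\in\{per,ap,dir\}$, and let $A$ be given
by \eqref{A}. For almost every $\omega>0$, equation \eqref{eq} is well posed
and kinematically similar to $\dot z=i(A-V)z$, where $V\in\HS$ is block
diagonal and independent of $t$. Thus, all summands in \eqref{sum} except the
first have order at most two. The similarity transform has the form
\[
Z(t)=W(\omega t)(I+U(t)),\qquad U(t)\in\HS,
\]
where $W$ is the explicit multiplication operator \eqref{W}.
\end{thm}

We shall use three classical facts. The first is Phillips' theorem \cite{Ph}:
if $iA$ generates a $C_0$-group and $B\in C^1(\RR,\End\HH)$, then
$\dot y=i(A-B(t))y$ is well posed, with $\DD=D(A)$.

The second concerns a trace class operator $X$ \cite[Chapters IV, V]{GK}:
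\begin{equation}\label{det}
\begin{gathered}
|\det(I+X)|\le e^{\|X\|_1},\qquad
\|(I+X)^{-1}\|\le\frac{e^{\|X\|_1}}{|\det(I+X)|},\\
|\det(I+X)|\ge e^{-2\|X\|_1}\quad\text{if }\|X\|\le\tfrac12 .
\end{gathered}
\end{equation}

The third is Cartan's estimate.

\begin{lem}[{\cite[Lecture 11]{Le}}]\label{cartan}
Let $F$ be holomorphic for $|\zeta-\zeta_1|\le6r$, with $\log|F|\le\Theta$
there and $\log|F(\zeta_1)|\ge-\Theta$. Then, for each $t\ge1$, we have
$\log|F|\ge-C\Theta t$ in the disc $|\zeta-\zeta_1|\le r$, outside a family of
discs whose radii sum to at most $re^{-t}$. The constant $C$ is absolute.
\end{lem}

\section{The method of similar operators for periodic equations}\label{s3}

In this section and in Sections \ref{s5}--\ref{s7}, $\HH$ is an abstract
Hilbert space. The perturbation has to be allowed to depend on $\omega$,
because the preliminary transforms of Section \ref{s4} already involve small
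divisors.

\begin{ass}\label{ass}
The following hold.
\begin{enumerate}
\item The operator $A$ is normal, its spectrum lies in
$(\ZZ+\alpha_1)\cup(\ZZ+\alpha_2)$ for some $\alpha_1,\alpha_2\in\CC$, and its
eigenvalues have multiplicity at most $m$.
\item For an integer $\tau\ge2$, the set $\Omega=\Omega_\tau$ consists of all
$\omega\in[\tau^{-1},\tau]$ such that
\begin{equation}\label{dio}
|\omega k-\lambda|\ge\tau^{-1}|k|^{-\tau},\qquad
k\in\ZZ\setminus\{0\},\quad \lambda\in\ZZ+\{0,\pm(\alpha_1-\alpha_2)\}.
\end{equation}
\item The map $B:\Omega\to\Ac_{4\rho}(\HS)$ satisfies $|B(\omega)|_{4\rho}\le M$.
There are $\gamma,r_0>0$ such that, for all $\omega_0\in\Omega$ and $0<r<r_0$,
there is a holomorphic map $\wt B$ from the disc $|\omega-\omega_0|<r$ to
$\Ac_{4\rho}(\HS)$ with $|\wt B(\omega)|_{4\rho}\le M$ and
\[
|\wt B(\omega)-B(\omega)|_{4\rho}\le\exp(-r^{-\gamma}),\qquad
\omega\in\Omega,\quad |\omega-\omega_0|<r .
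\]
\end{enumerate}
\end{ass}

The sets $\Omega_\tau$ are compact, and their union has full measure in
$(0,\infty)$. Property (3) is automatic if $B\in\Ac_{4\rho}(\HS)$ does not
depend on $\omega$.

\begin{thm}\label{abstr}
Under Assumption \ref{ass}, for almost every $\omega\in\Omega$ the equation
\begin{equation}\label{eqB}
\dot y=i\big(A-B(\omega)(\omega t)\big)y
\end{equation}
is kinematically similar to $\dot z=i(A-V)z$, where $V\in\HS$ is block
diagonal. The similarity transform satisfies $Z(t)-I\in\HS$.
\end{thm}

Let us describe the idea. Fix $\mu\in\sigma(A)$ and let
$\XX=\{y\in\HS:y=yP_\mu\}$. We identify $\End\HH_\mu$ with $P_\mu\XX$. Given
$v\in\End\HH_\mu$, define an operator on periodic $\XX$-valued functions by
\begin{equation}\label{K}
\KK\Psi=\sum_{k\in\ZZ}D_k\Psi_ke_k-B\Psi+\Psi v,\qquad D_k=A-\mu-\omega k .
\end{equation}
The equation $\KK\Psi=0$ says that $\Psi(\omega t)e^{it(\mu-v)}u$ solves
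\eqref{eqB} for each $u\in\HH_\mu$. Let $JY=P_\mu Y_0$. Suppose that we have a
transform $\Gamma$ and a small operator $\EE$, both depending on $v$, such that
\begin{equation}\label{hom}
\KK\Gamma Y=Y-JY-\EE Y .
\end{equation}
Since $\KK P_\mu=v-BP_\mu$, the function $\Psi=P_\mu+\Gamma Y$ satisfies
$\KK\Psi=0$ provided that
\begin{equation}\label{fix}
v=JY,\qquad Y=BP_\mu+\EE Y .
\end{equation}
We shall solve \eqref{fix} for all but finitely many $\mu$. What remains is a
finite-dimensional periodic system, to which the classical theorem applies.

\section{Preliminary similarity transforms for Dirac operators}\label{s4}

Here we deduce Theorem \ref{main} from Theorem \ref{abstr}. The two transforms
below are time-dependent versions of those in \cite{BKU}. We take
$\alpha_1=-a_1$, $\alpha_2=-a_4$, $m=2$, and fix $\Omega=\Omega_\tau$.

\subsection{Removing the diagonal part of the potential.}
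By \eqref{dio},
\begin{equation}\label{dio2}
|\omega k\pm n|\ge c\la n\ra\la k\ra^{-\tau-1},\qquad
(k,n)\in\ZZ^2\setminus\{0\},\quad\omega\in\Omega,
\end{equation}
as one sees by considering $|n|\ge2\tau|k|$ and $|n|<2\tau|k|$ separately. Let
$\widehat p_j(k,n)$ be the Fourier coefficients of the extended functions
$p_j$, and put
\begin{equation}\label{phi}
\varphi=\sum_{(k,n)\ne0}\frac{i\widehat p_1(k,n)}{\omega k+n}e^{i(k\theta+nx)},
\qquad
\psi=\sum_{(k,n)\ne0}\frac{i\widehat p_4(k,n)}{\omega k-n}e^{i(k\theta+nx)} .
\end{equation}
These functions belong to the Banach algebra $\Ac_{5\rho}(W_2^1)$ and satisfy
\[
\omega\varphi_\theta+\varphi_x=a_1-p_1,\qquad
\omega\psi_\theta-\psi_x=a_4-p_4 .
\]
They are $\pi$-periodic in $x$ for $bc\in\{per,ap\}$, and
$\psi(\theta,x)=\varphi(\theta,-x)$ for $bc=dir$. Hence
\begin{equation}\label{W}
W(\theta)=\diag\big(e^{i\varphi(\theta,\cdot)},e^{i\psi(\theta,\cdot)}\big)
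\end{equation}
is an automorphism of both $\HH$ and $\DD$. The substitution
$y=W(\omega t)\wt y$ replaces $L$ by $A-Q-W^{-1}RW$, where
\[
Q=\begin{pmatrix}0&q_2\\q_3&0\end{pmatrix},\qquad
q_2=p_2e^{i(\psi-\varphi)},\quad q_3=p_3e^{i(\varphi-\psi)} .
\]

\subsection{Passing to a Hilbert--Schmidt perturbation.}
For a bounded function $f$, the operator
$\frac1{2\pi}\int_0^{2\pi}f(s)e^{isA_0}Qe^{-isA_0}ds$ maps $y$ to
\[
\frac1{2\pi}\int_0^{2\pi}f(s)\big(q_2(x-s)y_2(x-2s),\ q_3(x+s)y_1(x+2s)\big)\,ds .
\]
By the Cauchy--Schwarz inequality, it acts from $L^2$ to $L^\infty$ with norm
at most $C\|f\|_\infty\|Q\|_{L^2}$. Denote it by $Q_0$ when $f=1$ and by $S_0$
when $f(s)=i(s-\pi)$.

If $K:L^2\to L^\infty$ is bounded and $(u_n)$ is an orthonormal basis, then
$\sum_n|Ku_n(x)|^2\le C\|K\|^2$ almost everywhere. So $K$ followed by
multiplication by an $L^2$ function is Hilbert--Schmidt. In particular,
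\begin{equation}\label{hs}
\|Q_0\|_2+\|S_0\|_2\le C\|Q\|_{L^2},\qquad
\|\wt QS_0\|_2\le C\|\wt Q\|_{L^2}\|Q\|_{L^2}
\end{equation}
for any square-summable matrix function $\wt Q$.

Let $Q_{nn'}$ be the blocks of $Q$ with respect to the eigenspaces of $A_0$,
indexed by the eigenvalues. Then $Q_0$ is the diagonal part of $Q$. The blocks
of $S_0$ are $Q_{nn'}/(n-n')$ for $n\ne n'$, and zero for $n=n'$. With $\Pi$
the spectral projection of $A_0$ for $[-n_0,n_0]$, we put
\[
S=S_0-\Pi S_0\Pi,\qquad Q_1=Q_0+\Pi(Q-Q_0)\Pi .
\]
A comparison of blocks shows that $S\DD\subset\DD$ and $A_0S-SA_0=Q-Q_1$ on
$\DD$.

Consider all pairs $(\varphi,\psi)$ that have the symmetry described above and
satisfy
\[
|\widehat\varphi(k,n)|+|\widehat\psi(k,n)|\le
2c^{-1}\la k\ra^{\tau+1}\la n\ra^{-1}
\big(|\widehat p_1(k,n)|+|\widehat p_4(k,n)|\big),
\]
with $c$ from \eqref{dio2}. They form a convex compact subset $\mathfrak C$ of
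$\Ac_{5\rho}(W_2^1)^2$. The maps $(\varphi,\psi)\mapsto Q\in\Ac_{5\rho}(L^2)$
and $(\varphi,\psi)\mapsto S_0\in\Ac_{5\rho}(\HS)$ are holomorphic. By
compactness, we can fix $n_0$ so that $|S|_{5\rho}\le1/4$ on $\mathfrak C$.

For every $\varepsilon>0$ we have
$\|Qy\|\le\varepsilon\|A_0y\|+C_\varepsilon\|y\|$, and therefore
$\|A_0Sy\|\le\frac12\|A_0y\|+C_1\|y\|$. Thus $S(\theta)$ has norm at most
$1/2$ in $\DD$ equipped with the norm $\|A_0y\|+4C_1\|y\|$. It follows that
$I+S(\theta)$ is a smooth family of automorphisms of both $\HH$ and $\DD$.

\begin{prop}\label{red}
For $\omega\in\Omega$, the substitution $y=W(\omega t)(I+S(\omega t))\wt y$
transforms \eqref{eq} into \eqref{eqB}, where
\begin{equation}\label{B}
B=(I+S)^{-1}\big(Q_1+\mathbf aS-S\mathbf a+QS-i\omega S_\theta
+W^{-1}RW(I+S)\big).
\end{equation}
This perturbation satisfies Assumption \ref{ass}.
\end{prop}

\begin{proof}
Formula \eqref{B} follows from the identity
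\[
(A-Q)(I+S)=(I+S)A-Q_1-(\mathbf aS-S\mathbf a)-QS .
\]
By \eqref{hs}, it defines a holomorphic map
$(\omega,\varphi,\psi)\mapsto B\in\Ac_{4\rho}(\HS)$ near
$\CC\times\mathfrak C$. This map is bounded and Lipschitz on the convex compact
set $\{|\omega|\le\tau+1\}\times\mathfrak C$.

Let $\omega_0\in\Omega$. If $\omega$ is complex, $|\omega-\omega_0|<r$ and
$|k|\le c'r^{-1/(\tau+2)}$ with a small $c'$, then \eqref{dio2} holds with
$c/2$ in place of $c$. Keeping only these $k$ in \eqref{phi}, we obtain a
holomorphic function of $\omega$ with values in $\mathfrak C$. On $\Omega$, it
differs from $(\varphi,\psi)$ by at most $C\exp(-c''r^{-1/(\tau+2)})$, because
$p_j\in\Ac_{6\rho}(L^2)$. Substituting it into \eqref{B} gives $\wt B$, for any
$\gamma<1/(\tau+2)$.
\end{proof}

The substitution maps classical solutions onto classical solutions. Thus
Theorem \ref{main} follows from Proposition \ref{red}, Phillips' theorem and
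Theorem \ref{abstr}, applied for $\tau=2,3,\dots$.

\section{Constructing the transforms $J$ and $\Gamma$}\label{s5}

From now until the end of Section \ref{s7}, Assumption \ref{ass} is in force.
We may assume that $B$ is not identically zero. The constants $C,c$ may depend
on $A$, $\tau$, $\rho$ and the map $B$, but not on $\mu$, $\omega$ or the
scales introduced below. For perturbations, $|B|$ means $|B|_{4\rho}$.

\subsection{The initial scale.}
Assumption \ref{ass}(3) with $r=|\omega-\omega_0|^{1/2}$ and the Schwarz lemma
give
\begin{equation}\label{hold}
|B(\omega)-B(\omega_0)|\le C|\omega-\omega_0|^{1/2},\qquad
\omega,\omega_0\in\Omega .
\end{equation}
In particular, the set $B(\Omega)$ is compact. Put
\[
\beta_\mu(\omega)=|B(\omega)P_\mu|,\qquad
\beta_\mu=\sup_{\omega\in\Omega}\beta_\mu(\omega).
\]
By Minkowski's inequality,
\begin{equation}\label{l2}
\sum_{\mu\in\sigma(A)}\beta_\mu(\omega)^2\le M^2 .
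\end{equation}
Applying \eqref{l2} at the points of a $c\varepsilon^2$-net in $\Omega$ and
using \eqref{hold}, we see that at most $C\varepsilon^{-4}$ of the numbers
$\beta_\mu$ exceed $\varepsilon\in(0,1]$.

Let $d_\mu$ be the largest number $d\in\{1,2,4,\dots\}$ such that
\begin{equation}\label{dmu}
\beta_\nu\le d^{-\tau-3}\quad\text{for all }\nu\in\sigma(A)
\text{ with }|\nu-\mu|\le d^2 .
\end{equation}
We set $d_\mu=0$ if there is no such $d$. Then
\begin{equation}\label{count}
\#\{\mu:d_\mu<d\}\le Cd^{4\tau+14},\qquad d=1,2,4,\dots .
\end{equation}
After discarding finitely many $\mu$, we may therefore assume that $d_\mu$
exceeds any given constant. We fix such a $\mu$ and use the notation $\XX$,
$\KK$, $J$ of Section \ref{s3}.

\subsection{Boxes and local inverses.}
A \emph{scale} is a number $d=2^n\ge d_\mu$. We associate with it
\[
\ell=\ell_d=(\log_2d)^b,\qquad N=N_d=e^{\rho\ell/2},
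\]
where the integer $b\ge2$ depends only on $\tau$ and is chosen in
\eqref{b} below. For $d\le|k|<2d$, let $\bar k$ be a multiple of $\ell$ nearest
to $k$, and let
\[
\Lambda(k)=[\bar k-2\ell,\bar k+2\ell]\cap\ZZ .
\]
We call $\Lambda(k)$ a \emph{box of scale $d$} with \emph{center} $\bar k$. It
contains every integer within distance $\ell$ of $k$, and
$d/2\le|\bar k|\le4d$.

Let $\pi_\Lambda$ be the projection onto the harmonics in a box $\Lambda$. For
operators $G=(G_{kk'})_{k,k'\in\Lambda}$ on its range, we use the
submultiplicative norm
\[
\|G\|_*=\max_{k'\in\Lambda}\sum_{k\in\Lambda}e^{4\rho|k-k'|}\|G_{kk'}\| .
\]
For the moment, we regard $\omega\in\CC$, $B$ with $|B|\le M$, and $v$ as
independent parameters in \eqref{K}. Put
\[
\KK_\Lambda=\pi_\Lambda\KK\pi_\Lambda,\qquad
g_\Lambda=g_\Lambda(\omega,B,v)=\|\KK_\Lambda^{-1}\|_*,
\]
with $g_\Lambda=\infty$ if $\KK_\Lambda$ is not invertible. A change of the
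parameters adds a bounded operator to $\KK_\Lambda$, and the Neumann series
gives
\begin{equation}\label{neu}
\Big|\frac1{g_\Lambda}-\frac1{g'_\Lambda}\Big|\le\|\KK_\Lambda-\KK'_\Lambda\|_*
\le Cd|\omega-\omega'|+|B-B'|+\|v-v'\|_2 .
\end{equation}

Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1/4]$
and $1$ on $[1/2,\infty)$. Define
\[
G_\Lambda=\chi(N/g_\Lambda)\,\KK_\Lambda^{-1},
\]
which is understood to be zero if $g_\Lambda=\infty$. By \eqref{neu} and the
resolvent identity,
\begin{equation}\label{G}
\|G_\Lambda\|_*\le4N,\qquad
\|G_\Lambda-G'_\Lambda\|_*\le CN^2\|\KK_\Lambda-\KK'_\Lambda\|_* .
\end{equation}

We now define $\Gamma$ and $\EE=\EE(\omega,B,v)$ on the functions $ye_k$,
$y\in\XX$. Let $D_0^{-1}$ be zero on $\HH_\mu$ and the inverse of $A-\mu$ on
$\HH_\mu^\perp$. For $|k|<d_\mu$, put
\[
\Gamma(ye_k)=D_k^{-1}y\,e_k,\qquad
\EE(ye_k)=(BD_k^{-1}y-D_k^{-1}yv)\,e_k .
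\]
For $|k|\ge d_\mu$ and $\Lambda=\Lambda(k)$, put
\[
\Gamma(ye_k)=G_\Lambda(ye_k),\qquad
\EE(ye_k)=(I-\pi_\Lambda)BG_\Lambda(ye_k).
\]
Identity \eqref{hom} holds for $Y=ye_k$ if $|k|<d_\mu$ and $\omega\in\Omega$.
It also holds if $|k|\ge d_\mu$ and $g_{\Lambda(k)}\le2N$.

By the \emph{$k$-th column} of $\EE$ we mean the operator
$y\mapsto e_{-k}\EE(ye_k)$ from $\XX$ to $\Ac_{2\rho}(\XX)$. For
$0\le s\le2\rho$, the norm of $\EE$ in $\Ac_s(\XX)$ is at most the supremum of
the norms of its columns.

\begin{lem}\label{cols}
The columns of $\EE$ have the following properties.
\begin{enumerate}
\item For $|k|\ge d_\mu$, the norm of the $k$-th column and its Lipschitz
constant in $(\omega,B,v)$ are at most $C/d_\mu$.
\item For $|k|<d_\mu$ and $\omega_0\in\Omega$, the $k$-th column has norm at
most $C/d_\mu$ at the point $(\omega_0,B(\omega_0),0)$. In the region
$|\omega-\omega_0|\le c\la k\ra^{-\tau-1}$, $\|v\|_2\le1$, it is Lipschitz in
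$v$ with constant $C\la k\ra^\tau$, and in $(\omega,B)$ with constant
$C\la k\ra^{2\tau+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The harmonics outside $\Lambda(k)$ are at distance more than $\ell$ from
$k$. Passing from the weight $4\rho$ to the weight $2\rho$ therefore gains a
factor $e^{-2\rho\ell}$. By \eqref{neu} and \eqref{G}, both quantities are at
most $CdN^2e^{-2\rho\ell}=Cde^{-\rho\ell}\le C/d$.

(2) By \eqref{dio}, we have $\|D_k^{-1}\|\le C\la k\ra^\tau$ in the stated
region, which gives the Lipschitz bounds. At $\omega_0$, the norm of $D_k^{-1}$
on the span of the spaces $\HH_\nu$ with $|\nu-\mu|>d_\mu^2$ is at most
$2d_\mu^{-2}$. There are at most $Cd_\mu^2$ other eigenvalues. Hence
\eqref{dmu} yields
\[
|B(\omega_0)D_k^{-1}|\le2Md_\mu^{-2}+Cd_\mu^2\,d_\mu^{-\tau-3}\,d_\mu^\tau
\le C/d_\mu .\qedhere
\]
\end{proof}

\subsection{The fixed point.}
Let $\omega\in\Omega$. By Lemma \ref{cols} and the bound
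$\beta_\mu\le d_\mu^{-\tau-3}$, the map
\[
\Phi(Y)=B(\omega)P_\mu+\EE(\omega,B(\omega),JY)\,Y
\]
is a contraction of the ball $|Y|_{2\rho}\le2\beta_\mu(\omega)$ into itself.
Let $Y(\omega)$ be its fixed point, and let $v(\omega)=JY(\omega)$.

\begin{defn}
A box $\Lambda$ of scale $d$ is \emph{good at $\omega$} if
$g_\Lambda(\omega,B(\omega),v(\omega))\le N_d$. We denote by $\mathcal R_\mu$
the set of $\omega\in\Omega$ at which some box is not good.
\end{defn}

\begin{prop}\label{sol}
Let $\omega\in\Omega\setminus\mathcal R_\mu$. There are $X_\mu\in\Ac_\rho(\XX)$
and $V_\mu\in\End\HH_\mu$ such that
\[
|X_\mu|_\rho+\|V_\mu\|_2\le C\beta_\mu(\omega)
\]
and $(P_\mu+X_\mu(\omega t))e^{it(\mu-V_\mu)}u$ is a classical solution of
\eqref{eqB} for every $u\in\HH_\mu$.
\end{prop}

\begin{proof}
Take $X_\mu=\Gamma Y(\omega)$ and $V_\mu=v(\omega)$. We have
$\la k\ra^\tau\le Ce^{\rho|k|}$, and $N_d\le Ce^{\rho|k|}$ for $|k|\ge d$. So
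$\Gamma$ acts from $\Ac_{2\rho}(\XX)$ to $\Ac_\rho(\XX)$ with norm at most $C$,
which gives the estimate.

All boxes are good, so \eqref{hom} holds for each harmonic of $Y(\omega)$.
Since $A$ is closed, it holds for their sum. By \eqref{fix}, the function
$\Psi=P_\mu+X_\mu$ satisfies $\KK\Psi=0$. This equation also shows that
$A\Psi$ has an absolutely convergent Fourier series. Hence the solutions are
classical.
\end{proof}

\section{Estimates of the exceptional set of frequencies}\label{s6}

The goal of this section is to show that almost every $\omega$ belongs to only
finitely many of the sets $\mathcal R_\mu$. We write $\operatorname{mes}$ for
the outer Lebesgue measure.

\subsection{Holomorphic approximation of the fixed point.}
The function $v$ is defined only on a Cantor set, and its construction involves
the cutoff $\chi$. To the accuracy that we need, however, it is holomorphic.

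\begin{lem}\label{holo}
Let $d$ be a scale. Suppose that all boxes of smaller scales are good at
$\omega_0\in\Omega$. Then there are holomorphic functions $\wt B$ and $\wt v$
in the disc $|\omega-\omega_0|<d^{-1/2}$ such that $|\wt B|\le M$ and
\begin{align}
|\wt B(\omega)-B(\omega_0)|+\|\wt v(\omega)-v(\omega_0)\|_2&\le d^{-1/5}
&&\text{in the whole disc,}\label{h1}\\
|\wt B(\omega)-B(\omega)|+\|\wt v(\omega)-v(\omega)\|_2&\le CN_d^{-2}
&&\text{at its points in }\Omega.\label{h2}
\end{align}
\end{lem}

\begin{proof}
Take $\wt B$ from Assumption \ref{ass} with $r=d^{-1/4}$. In the disc
$|\omega-\omega_0|<d^{-1/2}$, the values of $\wt B$ and of $B$ are within
$Cd^{-1/4}$ of $B(\omega_0)$. Let $\ell=\ell_d$, let $\pi_\ell$ be the
projection onto the harmonics $|k|\le\ell$, and put
\[
\Phi_\ell(\omega,B,Y)=BP_\mu+\EE(\omega,B,JY)\,\pi_\ell Y .
\]
We consider this map in $\Ac_\rho(\XX)$, for $\omega$ in the disc,
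$|B-B(\omega_0)|\le Cd^{-1/4}$ and $|Y|_\rho\le2\beta_\mu+d^{-1/5}$. Recall
that $\ell$ is a power of $\log_2 d$ and that $d\ge d_\mu$ is large. By Lemma
\ref{cols}, $\Phi_\ell$ is Lipschitz in $(\omega,B)$ with constant
$C\ell^{2\tau+1}$. It is Lipschitz in $Y$ with constant at most
\[
Cd_\mu^{-1}+C\ell^{2\tau+1}d^{-1/4}
+C\min\{\ell,d_\mu\}^\tau(2\beta_\mu+d^{-1/5})\le\tfrac12 .
\]
Moreover, $|(I-\pi_\ell)Y|_\rho\le e^{-\rho\ell}|Y|_{2\rho}$, so that
\begin{equation}\label{trunc}
|\Phi_\ell(\omega,B(\omega),Y(\omega))-Y(\omega)|_\rho\le e^{-\rho\ell},
\qquad\omega\in\Omega .
\end{equation}
Hence $\Phi_\ell(\omega,\wt B(\omega),\cdot)$ moves $Y(\omega_0)$ by at most
$e^{-\rho\ell}+C\ell^{2\tau+1}d^{-1/4}\le\frac14d^{-1/5}$. It is therefore a
contraction of the ball $|Y-Y(\omega_0)|_\rho\le\frac12d^{-1/5}$ into itself.
Let $\wt Y(\omega)$ be its fixed point, and let $\wt v=J\wt Y$. Then
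\eqref{h1} holds.

The map $\Phi_\ell$ involves only boxes of scales $d'\le\ell$. They are good at
$\omega_0$, and
\[
N_{d'}\le\exp\big(\rho(\log_2\ell)^b\big)\le d^{1/10}.
\]
By \eqref{neu}, we have $g_\Lambda(\omega,\wt B(\omega),JY)<2N_{d'}$ for these
boxes, for all $\omega$ in the disc and all $Y$ in the last ball. Thus all the
cutoffs equal one there. The iterates of
$\Phi_\ell(\omega,\wt B(\omega),\cdot)$ that start at $Y(\omega_0)$ are
therefore holomorphic in $\omega$, and so is their uniform limit $\wt Y$.

Finally, for $\omega\in\Omega$, \eqref{trunc} and the Lipschitz bounds give
\[
|Y(\omega)-\wt Y(\omega)|_\rho\le e^{-\rho\ell}
+C\ell^{2\tau+1}\exp(-d^{\gamma/4})+\tfrac12|Y(\omega)-\wt Y(\omega)|_\rho .
\]
Since $e^{-\rho\ell}=N_d^{-2}$, this proves \eqref{h2}.
\end{proof}

\subsection{A subexponential bound for the local inverses.}
We call a box of scale $d$ \emph{central at $\omega_0$} if its center satisfies
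$|\mu+\omega_0\bar k|<4\tau\ell$. In such a box, $\mu$ resonates with the
eigenvalues near the origin, where the perturbation is large.

\begin{lem}\label{key}
There are an absolute constant $\kappa>0$ and a constant $\eta_0>0$ with the
following property. Let $\Lambda$ be a box of scale $d$, let
$\omega_0\in\Omega$, and let $\wt B$, $\wt v$ be as in Lemma \ref{holo}. Let
$\ell^{-\kappa}\le\eta\le\eta_0$. If $\Lambda$ is central at $\omega_0$, assume
also that $\eta\ge2\beta_\mu$. Then
\[
g_\Lambda(\omega,\wt B(\omega),\wt v(\omega))\le N_d/2
\]
for all real $\omega$ with $|\omega-\omega_0|\le1/(4d)$, outside a set of
measure at most $Cd^{-1}\exp(-\eta^{-1/(4\tau)})$.
\end{lem}

\begin{proof}
We use the variable $\zeta=\bar k(\omega-\omega_0)$ in a disc $|\zeta|<R_0$,
where $R_0$ is a large constant. The frequencies in the statement correspond to
points $\zeta\in[-1,1]$.

\emph{Step 1. Reduction to scalar values of $v$.}
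For $z\in\CC$, consider the operator
\[
K(\zeta,z)=\delta(\zeta,z)-B_\Lambda\quad\text{in }\ell^2(\Lambda,\HH),
\qquad \delta=\diag(D_k+z)_{k\in\Lambda},\quad
B_\Lambda=\pi_\Lambda\wt B(\omega)\pi_\Lambda .
\]
Choose an orthonormal basis of $\HH_\mu$ in which $\wt v(\omega)$ is
triangular. Then $\KK_\Lambda$ becomes a triangular matrix of order at most
$m$. Its diagonal entries are $K(\zeta,z)$, $z\in\sigma(\wt v(\omega))$, and
its other entries are scalars of modulus at most one. Hence
\begin{equation}\label{tri}
g_\Lambda\le C\max_{z\in\sigma(\wt v(\omega))}
\big(1+\|K(\zeta,z)^{-1}\|_*\big)^m .
\end{equation}

By \eqref{h1}, the eigenvalues of $\wt v(\omega)$ are within $Cd^{-1/(5m)}$ of
$\sigma(v(\omega_0))$. They therefore stay inside the union of the open discs
of radius $\eta/(40m)$ centered at the points of $\sigma(v(\omega_0))$. It
suffices to treat one component $O$ of this union. Fix
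$z_0\in O\cap\sigma(v(\omega_0))$. Then $|z_0|\le2\beta_\mu$, and
$|z-z_0|\le\eta/20$ for $z\in O$.

For a function $f(\zeta,z)$, let $\prod_Of$ be the product of its values over
the eigenvalues $z\in O$ of $\wt v(\omega)$, counted with multiplicity. If $f$
is holomorphic, then $\prod_Of$ is holomorphic in $\zeta$. Indeed, it equals
$\det f(\zeta,\wt v(\omega))$ when $f$ is set equal to one on the other
components.

Let $(u_j)$ be an orthonormal basis of $\HH$ with $Au_j=\nu_ju_j$. In the basis
$(u_je_k)$, the operator $\delta$ is diagonal. For $z\in O$, its entries
satisfy
\begin{equation}\label{xi}
|\delta_{kj}-(\xi_{kj}-\zeta)|\le\frac\eta{20}+\frac{C\ell}d\le\frac\eta{10},
\qquad \xi_{kj}=\nu_j-\mu-\omega_0k+z_0 .
\end{equation}
The points $\xi_{kj}$ lie on the two horizontal lines
$\operatorname{Im}\zeta=\operatorname{Im}(\alpha_n-\mu+z_0)$, $n=1,2$. One of
these lines is at height $\operatorname{Im}z_0$. They may coincide. If they do
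not, we take $10\eta_0$ smaller than the distance between them, which depends
only on $A$.

\emph{Step 2. A trace norm estimate.}
The column $(k,j)$ of $B_\Lambda$ has norm at most
\[
w_j=\sum_{l\in\ZZ}e^{4\rho|l|}\|\wt B(\omega)_lu_j\|,\qquad\text{and}\qquad
\sum_jw_j^2\le M^2 .
\]
This remains true if $B_\Lambda$ is conjugated by one of the weights
$\diag(e^{4\rho|k-k'|})_{k\in\Lambda}$, $k'\in\Lambda$.

Put $s_j=\sum_{k\in\Lambda}\la\xi_{kj}\ra^{-1}$. We have $s_j\le C\log\ell$ for
all $j$, and $s_j\le C\ell/|\xi_{\bar kj}|$ if $|\xi_{\bar kj}|\ge4\tau\ell$.
Hence $\sum_js_j^2\le C\ell\log^2\ell$, and $\sum_jw_js_j\le C\ell^{2/3}$. The
trace norm of an operator does not exceed the sum of the norms of its columns.
Thus, if $\delta'$ is diagonal and $|\delta'_{kj}|\ge c\eta\la\xi_{kj}\ra$, then
\begin{equation}\label{tr}
\|B_\Lambda\delta'^{-1}\|_1\le H:=C\eta^{-1}\ell^{2/3},
\end{equation}
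with or without the weights.

\emph{Step 3. A lower bound for the determinant away from the lines.}
Let $\mathcal G$ be the set of $\zeta$, $|\zeta|<R_0$, whose distance from both
lines exceeds $\eta/2$. By \eqref{xi}, \eqref{tr} and \eqref{det}, the function
\[
\Delta(\zeta)=\prod\nolimits_O\det(I-B_\Lambda\delta^{-1})
\]
is holomorphic in $\mathcal G$, and $h=\log|\Delta|-mH\le0$ there. Call
$\zeta_*\in\mathcal G$ a \emph{base point} if
$\|B_\Lambda\delta^{-1}\|\le1/2$ at $\zeta_*$ for all $z\in O$. At such a
point, $h\ge-3mH$ by \eqref{det}.

The points of the imaginary axis at distance $2M+1$ above the upper line and
below the lower line are base points. Suppose now that the lines are distinct
and $\Lambda$ is not central. We claim that the point of the imaginary axis
midway between the lines is also a base point. At this point,
$|\delta_{kj}|\ge c\la\xi_{kj}\ra$. Since $|\mu+\omega_0k|\ge2\tau\ell$ for
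$k\in\Lambda$, we have $|\xi_{kj}|\ge\ell$ whenever $|\nu_j|\le\ell$. Therefore
\[
\|B_\Lambda\delta^{-1}\|_2^2\le C\sum_jw_j^2\sum_{k\in\Lambda}\la\xi_{kj}\ra^{-2}
\le\frac C\ell+C\sum_{|\nu_j|>\ell}w_j^2 .
\]
By \eqref{h1} and the compactness of $B(\Omega)$, the right side tends to zero
uniformly as $d\to\infty$. This proves the claim.

Fix $x\in[-1,1]$. There is a point $\zeta'$ with $|\zeta'-x|\le3\eta$ that is
at distance at least $2\eta$ from both lines and lies in a component of
$\mathcal G$ containing one of these base points. If $\Lambda$ is not central,
this is clear, since every component contains one. If $\Lambda$ is central,
then $|z_0|\le\eta$, so either the upper or the lower line is within $\eta$ of
the real axis. We then take $\zeta'=x+3i\eta$ or $\zeta'=x-3i\eta$,
respectively.

Join the base point to $\zeta'$ by a chain of discs
$\mathbb D_0,\dots,\mathbb D_{n_1}$ such that
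$\mathbb D_{n-1}\subset3\mathbb D_n$ and $6\mathbb D_n\subset\mathcal G$. Here
$\mathbb D_0$ is centered at the base point, and $\mathbb D_{n_1}$ is centered
at $\zeta'$ and has radius at most $\eta$. To construct the chain, move first
horizontally and then vertically, with radii proportional to the distance from
the lines, and finally shrink the last disc. This requires
$n_1\le C+C'\log(1/\eta)$ steps, where $C'$ is absolute. Since $h\le0$,
Hadamard's three circles theorem gives
$\sup_{\mathbb D_n}h\ge3\sup_{\mathbb D_{n-1}}h$. We obtain a point $\zeta_1$,
at distance at least $\eta$ from both lines, such that
\begin{equation}\label{low}
|\zeta_1-x|\le4\eta,\qquad \log|\Delta(\zeta_1)|\ge-C\eta^{-C_0}\ell^{2/3},
\end{equation}
where $C_0\ge1$ is absolute. We set $\kappa=1/(3C_0+3)$, so that
$\eta^{-C_0}\ell^{2/3}\le\ell\eta$.

\emph{Step 4. Crossing the lines.}
Let $\Sigma$ be the set of pairs $(k,j)$, $k\in\Lambda$, with
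$|\xi_{kj}-x|\le100\eta$. Each $k$ occurs in at most $2m$ such pairs. Suppose
that $(k,j),(k',j')\in\Sigma$, $k\ne k'$, and $\nu_j-\nu_{j'}\in\ZZ$. Then
\eqref{dio} implies $|k-k'|\ge c\eta^{-1/\tau}$. Consequently,
\[
\#\Sigma\le C\ell\eta^{1/\tau}.
\]
Let $\delta'$ be obtained from $\delta$ by replacing the entries indexed by
$\Sigma$ with $1$. For $|\zeta-x|\le50\eta$, we have
$|\delta'_{kj}|\ge c\eta\la\xi_{kj}\ra$. By \eqref{tr},
\[
K(\zeta,z)\delta'^{-1}=I+X(\zeta,z),\qquad \|X\|_1\le H+C\#\Sigma,
\]
with or without the weights. The function $F=\prod_O\det(I+X)$ is holomorphic
for $|\zeta-x|<50\eta$. At $\zeta_1$, we have $|\delta_{kj}|\ge\eta/2$ and
\[
\det(I+X)=\det(I-B_\Lambda\delta^{-1})\prod_{(k,j)\in\Sigma}\delta_{kj}.
\]
Together with \eqref{low}, this gives
$\log|F(\zeta_1)|\ge-C\ell\eta-C\ell\eta^{1/\tau}\log(2/\eta)$. Hence $F$
satisfies the hypotheses of Lemma \ref{cartan} with $r=5\eta$ and
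$\Theta=C\ell\eta^{1/(2\tau)}$.

Take $t=\eta^{-1/(4\tau)}$ in that lemma. We obtain
$\log|F|\ge-C\ell\eta^{1/(4\tau)}$ on $[x-\eta,x+\eta]$, outside a set of
measure at most $10\eta e^{-t}$. Each factor of $F$ has modulus at most
$e^\Theta$, so each factor obeys a lower bound of the same form. The weights do
not change the determinant. By \eqref{det}, every weighted conjugate of
$K^{-1}=\delta'^{-1}(I+X)^{-1}$ thus has norm at most
$C\eta^{-1}\exp(C\ell\eta^{1/(4\tau)})$. It follows that
\[
\|K(\zeta,z)^{-1}\|_*\le C\ell\eta^{-1}\exp\big(C\ell\eta^{1/(4\tau)}\big),
\qquad z\in O\cap\sigma(\wt v(\omega)).
\]
If $\eta_0$ is small and $d$ is large, \eqref{tri} gives
$g_\Lambda\le\frac12e^{\rho\ell/2}$. It remains to cover $[-1,1]$ by at most
$2/\eta$ intervals $[x-\eta,x+\eta]$, to sum over the components $O$, and to
return to the variable $\omega$.
\end{proof}

\subsection{Summation.}
We now fix the integer $b$ so that
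\begin{equation}\label{b}
b\kappa\ge8\tau .
\end{equation}

\begin{prop}\label{BC}
Almost every $\omega\in\Omega$ belongs to only finitely many of the sets
$\mathcal R_\mu$.
\end{prop}

\begin{proof}
For a box $\Lambda$ of scale $d$, let $\mathcal R_{\mu,\Lambda}$ be the set of
$\omega\in\Omega$ at which $\Lambda$ is not good while all boxes of smaller
scales are good. These sets cover $\mathcal R_\mu$.

Split $[\tau^{-1},\tau]$ into at most $Cd$ intervals $\mathcal I$ of length at
most $1/(4d)$. If $\mathcal I$ meets $\mathcal R_{\mu,\Lambda}$, choose
$\omega_0$ in the intersection and apply Lemmas \ref{holo} and \ref{key}. We
take $\eta=\ell^{-\kappa}$ if $\Lambda$ is not central at $\omega_0$, and
$\eta=\max\{\ell^{-\kappa},2\beta_\mu\}$ if it is. Let
$\omega\in\mathcal I\cap\Omega$ lie outside the exceptional set of Lemma
\ref{key}. By \eqref{neu} and \eqref{h2},
\[
g_\Lambda(\omega,B(\omega),v(\omega))^{-1}\ge2N^{-1}-CN^{-2}\ge N^{-1},
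\]
so $\Lambda$ is good at $\omega$. Thus
\[
\operatorname{mes}(\mathcal I\cap\mathcal R_{\mu,\Lambda})
\le Cd^{-1}\exp(-\eta^{-1/(4\tau)}).
\]

There are at most $Cd$ boxes of scale $d$. Their centers are multiples of
$\ell$, so at most $C$ of them are central at some point of a given
$\mathcal I$. Moreover, central boxes occur only if $c|\mu|\le d\le C|\mu|$,
that is, for at most $C$ scales. Using \eqref{b}, we conclude that
\[
\operatorname{mes}\mathcal R_\mu\le C\sum_{2^n\ge d_\mu}2^ne^{-n^2}
+C\exp\big(-(2\beta_\mu)^{-1/(4\tau)}\big).
\]
Since $\beta_\mu\le1/d_\mu$, the right side decays faster than any power of
$d_\mu$. By \eqref{count}, $\sum_\mu\operatorname{mes}\mathcal R_\mu<\infty$,
and the Borel--Cantelli lemma applies.
\end{proof}

\section{Final similarity transform}\label{s7}

\begin{proof}[Proof of Theorem \ref{abstr}]
Let $\UU$ be the evolution family of \eqref{eqB}. By Propositions \ref{sol} and
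\ref{BC}, for almost every $\omega\in\Omega$ we have $X_\mu$ and $V_\mu$ for
all $\mu$ outside a finite set $\sigma_0$. By \eqref{l2}, the orthogonal series
\[
X(\theta)=\sum_{\mu\notin\sigma_0}X_\mu(\theta),\qquad
V_\infty=\sum_{\mu\notin\sigma_0}V_\mu
\]
converge in $\HS$, the first one uniformly in $\theta$. Let $P_{(0)}$ be the
orthogonal projection onto $\HH_{(0)}$, let $P_\infty=I-P_{(0)}$, and let
$\Psi=P_\infty+X$. Then
\begin{equation}\label{inf}
\UU(t,0)\Psi(0)=\Psi(\omega t)e^{it(A-V_\infty)} .
\end{equation}

To find an invariant complement to the range of $\Psi$, we use the adjoint
equation, in which $A$ and $B$ are replaced by $A^*$ and $B^*$. Its evolution
family is $(\UU(t,s)^*)^{-1}$. It satisfies Assumption \ref{ass} with the same
set $\Omega$ and the approximants $\wt B(\bar\omega)^*$. For almost every
$\omega$, we thus obtain a second function $\Psi^\sharp=P_\infty+X^\sharp$.
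After enlarging $\sigma_0$, we may assume that it is the same set for both
equations and that $\|X(\theta)\|,\|X^\sharp(\theta)\|\le1/4$ for all $\theta$.

By \eqref{inf} for the adjoint equation, $\UU(t,0)$ maps
$\ker\Psi^\sharp(0)^*$ onto $\ker\Psi^\sharp(\omega t)^*$. Since
$\Psi^{\sharp*}=P_\infty(I+X^{\sharp*})$, we have
$\ker\Psi^{\sharp*}=(I+X^{\sharp*})^{-1}\HH_{(0)}$. Put
\[
Z_1=(I+X^{\sharp*})^{-1}P_{(0)}+\Psi .
\]
Then $Z_1-I\in\HS$ and $\|Z_1-I\|\le\frac13+\frac14<1$. The operator
$Z_1(\omega t)^{-1}\UU(t,0)Z_1(0)$ is the direct sum of an invertible matrix
$c(t)$ in $\HH_{(0)}$ and the restriction of $e^{it(A-V_\infty)}$ to
$\HH_{(0)}^\perp$.

The function $c$ is continuous, $c(0)=I$, and $c(t+T)=c(t)c(T)$. Choose
$A_{(0)}\in\End\HH_{(0)}$ with $c(T)=e^{iTA_{(0)}}$. Then
$c(t)e^{-itA_{(0)}}$ is $T$-periodic, and \eqref{kin} holds with
\[
Z(t)=Z_1(\omega t)\big(c(t)e^{-itA_{(0)}}\oplus I\big),\qquad
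V=(A-A_{(0)})P_{(0)}+V_\infty .\qedhere
\]
\end{proof}

In view of Section \ref{s4}, this also completes the proof of Theorem
\ref{main}.

\section{Floquet solutions and the evolution family}\label{s8}

We return to the Dirac equation \eqref{eq}.

\begin{thm}\label{floq}
Suppose that the conclusion of Theorem \ref{main} holds for $\omega$. Then the
following are true.
\begin{enumerate}
\item The spaces $Z(0)\HH_{(0)}$ and $Z(0)\HH_\mu$, $\mu\notin\sigma_0$, are
invariant for the monodromy operator and form a Riesz basis of subspaces in
$\HH$. If $bc=dir$ or $a_1-a_4\notin2\ZZ$, the monodromy operator has a Riesz
basis of root vectors, all but finitely many of which are eigenvectors.
\item Let $\nu_j$ be the eigenvalues of $A$, counted with multiplicity. The
multipliers are $e^{iT(\nu_j+\varepsilon_j)}$, where
$(\varepsilon_j)\in\ell^2$. The spectrum of the monodromy operator is the
closure of the set of multipliers.
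\item Let $e^{Ts_0}$ be the supremum of the moduli of the multipliers. There
are $C,n\ge0$ such that
\[
\|\UU(t,s)\|\le C(1+t-s)^ne^{s_0(t-s)},\qquad t\ge s .
\]
In particular, \eqref{eq} is exponentially stable if and only if $s_0<0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{kin}, the monodromy operator is $Z(0)e^{iT(A-V)}Z(0)^{-1}$. Together
with \eqref{sum} and $V\in\HS$, this gives (1) and the form of the multipliers.

The matrices $e^{iT(\mu-V_\mu)}$ are uniformly bounded and have order at most
two. Their resolvents are therefore uniformly bounded at any point that lies at
a positive distance from the multipliers. This proves (2).

Bringing $V_\mu$ to triangular form, we get
$\|e^{it(\mu-V_\mu)}\|\le(1+t\|V\|)e^{s_0t}$ for $t\ge0$. The Jordan form gives
a bound $C(1+t)^ne^{s_0t}$ for the remaining block. This proves (3).
\end{proof}

The next result concerns a string with periodically varying damping and elastic
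support. There is no restriction on the signs or sizes of the coefficients.

\begin{cor}\label{string}
Let $c_0,c_1$ be $2\pi$-periodic real analytic functions with values in
$L^2[0,\pi]$. For almost every $\omega>0$, the monodromy operator of the problem
\[
u_{tt}-u_{xx}+2c_1(\omega t,x)u_t+c_0(\omega t,x)u=0,\qquad u(t,0)=u(t,\pi)=0,
\]
has a Riesz basis of root vectors in the energy space
$\mathring W_2^1\times L^2$.
\end{cor}

\begin{proof}
The map $(u,u_t)\mapsto y=(u_x-u_t,\,u_x+u_t)$ identifies the energy space with
the kernel $\HH_E$ of the functional $\int_0^\pi(y_1+y_2)\,dx$. The problem
becomes \eqref{eq} with $bc=dir$,
\[
P=-ic_1\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
Ry=\frac{ic_0}2\int_0^x(y_1+y_2)\,dx'\begin{pmatrix}1\\-1\end{pmatrix},
\]
and the functional is conserved. The operator $R$ is Hilbert--Schmidt.

By Theorem \ref{floq}, $\HH$ is the direct sum of the closed root subspace
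$\HH'$ of the multiplier $1$ and a closed subspace $\HH''$ that has a Riesz
basis of root vectors for the other multipliers. A conserved functional
vanishes on $\HH''$. Hence $\HH_E$ is the direct sum of $\HH'\cap\HH_E$ and
$\HH''$, and it remains to choose an orthonormal basis in $\HH'\cap\HH_E$.
\end{proof}

\begin{cor}\label{schr}
Let $q$ be a $2\pi$-periodic real analytic function with values in the complex
space $L^2[0,\pi]$. For almost every $\omega>0$, the monodromy operator of the
problem
\[
iu_t=u_{xx}+q(\omega t,x)u,\qquad u(t,0)=u(t,\pi)=0,
\]
has a Riesz basis of root vectors in $L^2[0,\pi]$.
\end{cor}

\begin{proof}
After multiplying $u$ by a periodic scalar function of $t$, we may assume that
the average $a$ of $q$ over $x$ does not depend on $\theta$. Let
$A_0=-d^2/dx^2$, $A=A_0-a$ and $Q=q-a$. The eigenvalues $n^2-a$ of $A$ are
simple and lie in $\ZZ-a$.

In the orthonormal sine basis $(u_n)$, the diagonal of $Q$ consists of Fourier
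cosine coefficients of $Q$, up to a constant factor. So its diagonal part $Q_0$
belongs to $\HS$. Let $S_0$ have the entries $Q_{nn'}/(n^2-n'^2)$ off the
diagonal and zeros on it. By the Cauchy--Schwarz inequality,
$\|S_0u_{n'}\|_\infty\le C\|Q\|_{L^2}/n'$, so $S_0$ maps $L^2$ to $L^\infty$.
Thus \eqref{hs} holds, and the transform $I+S$ of Section \ref{s4} leads to
\eqref{eqB} with $B$ affine in $\omega$. Theorem \ref{abstr} now applies.
\end{proof}

Finally, we show that exceptional frequencies do occur.

\begin{exmp}\label{exam}
Let $bc=per$, $R=0$ and $P=\diag(ip,0)$, where $p$ is the real function
\[
p(\theta,x)=\sum_{(k,n)\ne0}e^{-|k|-|n|}e^{i(k\theta+2nx)} .
\]
Integration along the characteristics gives
\[
\log\|\UU(t,0)\|=f_\omega(t):=\max_x\int_0^tp(\omega s,x+s)\,ds .
\]
If $\omega$ is rational, the terms with $\omega k+2n=0$ make $f_\omega$ grow
linearly. Hence the irrational $\omega$ with
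$\sup_{t\ge1}f_\omega(t)/\sqrt t=\infty$ form a dense $G_\delta$ subset of
$(0,\infty)$.

For irrational $\omega$, we have $f_\omega(t)=o(t)$, so all multipliers have
modulus at most one. If the conclusion of Theorem \ref{main} held, Theorem
\ref{floq}(3) would give $f_\omega(t)=O(\log t)$. Thus that conclusion fails on
a residual set of frequencies.
\end{exmp}

\begin{rem}
We close with some comments on the scope of the results.
\begin{enumerate}
\item Theorem \ref{floq} gives a Riesz basis of Floquet solutions for all
reflecting boundary conditions $y_1(0)=h_0y_2(0)$, $y_1(\pi)=h_1y_2(\pi)$ with
$h_0h_1\ne0$, including dissipative ones. Indeed, dividing $y_1$ by
$h_0e^{\lambda x}$, where $h_0e^{\lambda\pi}=h_1$, reduces them to $bc=dir$ and
preserves our class of potentials. General regular boundary conditions are not
covered.
\item Analyticity in time is used to beat the subexponential loss in Lemma
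\ref{key}. We do not know whether Theorem \ref{main} holds for complex
potentials that are only $C^\infty$ in time.
\end{enumerate}
\end{rem}

\end{document}
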